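\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{claim}[definition]{Claim}
\newtheorem{example}[definition]{Example}

\newcommand{\Improve}{{\sc Improve}\xspace}
\newcommand{\Settle}{{\sc Settle}\xspace}
\newcommand{\Search}{{\sc Search}\xspace}

\title{Bidder-Optimal Stable Matchings without General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aggarwal, Muthukrishnan, P\'al and P\'al model search advertising as an
assignment market with $n$ bidders, $k$ slots, and a maximum and a reserve
price for each bidder and slot. They show that an auction in \emph{general
position} has a bidder-optimal stable matching, and find it in time $O(nk^3)$.
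Outside general position such a matching may or may not exist, and breaking
ties can destroy it when it does.

We give an algorithm that, on every auction, finds a stable matching that no
other stable matching Pareto dominates for the bidders. In particular, it finds
a bidder-optimal stable matching whenever there is one. It runs in time
$O(nk+k^4)$ in general position, and also under arbitrary ties if the reserve
prices do not depend on the bidder. In general it runs in time $O(nk+4^dk^4)$,
where $d\le k$ counts the slots with a tied, bidder-specific reserve price.

The exponential factor cannot be avoided. With bidder-specific reserve prices,
no polynomial-time algorithm finds a bidder-optimal stable matching whenever
one exists unless $\mathrm{NP}=\mathrm{RP}$, and time $2^{o(d)}$ times a
polynomial is ruled out by the randomized Exponential Time Hypothesis. We also
prove existence under a condition weaker than general position, and show that
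deciding existence is coNP-complete even when all reserve prices are zero.
\end{abstract}

\section{Introduction}
\label{section:introduction}

A search engine that sells $k$ advertising slots to $n$ bidders runs a matching
market in which payments are bounded from both sides. Bidders limit what they
will pay, and the seller sets reserve prices that may vary from one bidder to
the next. Aggarwal, Muthukrishnan, P\'al and P\'al \cite{AMPP} captured this in
their \emph{max-value} model, which contains the marriage model of Gale and
Shapley \cite{GS} and the assignment model of Shapley and Shubik \cite{SS}.
Their main theorem says that an auction in general position has a stable
matching that is best for all bidders at once, and that it can be computed in
time $O(nk^3)$.

General position forbids exponentially many coincidences among sums of input
numbers. It fails as soon as two bidders have the same maximum price for a
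slot, two bidders face the same reserve price for a slot, or some bidder is
willing to pay her full value. It is suggested in \cite{AMPP} that such ties be
broken by perturbation. This yields a stable matching, but possibly one that
all bidders would be glad to exchange for another.

Since a bidder-optimal stable matching need not exist under ties, the most one
can ask of an algorithm is to find it \emph{whenever it exists}. We determine
when this can be done efficiently, and the answer depends on the reserve
prices. Ties among values and maximum prices never prevent it. Ties that
involve bidder-specific reserve prices make the problem intractable, and we
give an algorithm that is exponential only in the number of slots affected by
them. The hardness comes from mixing the two classical models, as the problem
is polynomial in each of them, ties included.

Our algorithm works with the bidders' utilities alone and only ever raises
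them. Its correctness rests on a local characterization: a stable matching is
dominated if and only if, after rematching at the current utilities, one of two
simple moves applies. At most $k$ bidders ever have positive utility, so the
algorithm is also faster than that of \cite{AMPP} when bidders outnumber slots.
For $n\ge k^3$ and $d=0$ its running time is linear in the size of the input.

\section{Related Work}
\label{section:related}

\paragraph{Matching Markets.}
Bidder-optimal outcomes exist in the marriage model with strict preferences
\cite{GS}, in the assignment model \cite{SS}, and for continuous nonlinear
utilities \cite{DG}. Aziz \cite{Aziz} recently computed them in the last
setting with polynomially many queries. Eriksson and Karlander \cite{EK} and
Fujishige and Tamura \cite{FT} proved that stable outcomes exist in common
generalizations of the two classical models. The result of \cite{FT} covers
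every max-value auction, but does not concern optimality.

The work closest in spirit to ours is by Erdil and Ergin \cite{EE08,EE17}. For
markets with ties and no money, they show that a dominated stable matching can
be improved along cycles and chains, and so compute an undominated one in
polynomial time. Our rematching along capped edges is their stable improvement
cycle. Our other move, lowering a set of prices together, is familiar from the
theory of minimum equilibrium prices \cite{DG,DGS}. What is new is the analysis
of how the two moves interact with each other and with reserve prices. Many
other questions about stable marriage with ties are NP-hard \cite{MIIMM}, and
our coNP-hardness proof uses gadgets in that style.

\paragraph{Auctions with Budgets.}
D\"utting, Henzinger and Weber \cite{DHW} avoid general position by changing
the solution concept. A bidder cannot pay exactly her maximum price, and an
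unsold slot may have a positive price. For bidder-independent reserve prices
they compute the bidder-optimal envy-free outcome in time $O(nk^3)$. That
outcome can leave a slot unsold although bidders want it, so it need not be a
stable matching. Chen, Deng and Ghosh \cite{CDG} find a minimum competitive
equilibrium when one exists, and note that this is a different problem from the
one in \cite{AMPP}. Henzinger and Loitzenbauer \cite{HL} give a randomized
mechanism that is truthful in expectation on all inputs.

Talman and Yang \cite{TY} and Batziou, Bichler and Fichtl \cite{BBF} study the
stability notion used here, with bidder-independent reserve prices. Their
auctions find some stable matching on every input. The auction of \cite{BBF}
maximizes total surplus among stable matchings when no two bidders reach their
budgets in the same round, and \cite{BBF} shows that maximizing it is NP-hard
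in general. We know of no earlier polynomial-time algorithm that finds an
undominated stable matching, or a bidder-optimal one whenever it exists, in a
market with both money and tied budgets.

Section~\ref{section:model} states the model and our results.
Section~\ref{section:algorithm} describes the algorithm and
Section~\ref{section:analysis} analyzes it. Section~\ref{section:hardness}
treats the lower bounds. The longer proofs are in the appendices.

\section{Assignment Model with Ties}
\label{section:model}

We use the model of \cite{AMPP}. There is a set $I$ of $n$ bidders and a set
$J$ of $k$ slots. An \emph{auction} $(v,m,r)$ gives a value $v_{ij}$, a maximum
price $m_{ij}$ and a reserve price $r_{ij}$ for each $i\in I$ and $j\in J$.
Either $i$ is interested in $j$ and $0\le r_{ij}\le m_{ij}\le v_{ij}$, or she
is not and $m_{ij}<0$. In the second case $i$ and $j$ can neither be matched
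nor block, so by a \emph{pair} we always mean a bidder and a slot in which she
is interested. An \emph{assignment} $\mu$ is a set of disjoint pairs. We write
$\mu(i)$ and $\mu(j)$ for partners, and $\mu(X)$ for the set of partners of the
members of $X$.

\begin{definition}[Stable matching]
A \emph{stable matching} $(u,p,\mu)$ consists of utilities $u\ge0$, prices
$p\ge0$ and an assignment $\mu$ with the following properties. Every
$(i,j)\in\mu$ has $r_{ij}\le p_j\le m_{ij}$ and $u_i+p_j=v_{ij}$. Unmatched
bidders have utility $0$ and unmatched slots have price $0$. No pair $(i,j)$ is
\emph{blocking}, that is, satisfies all of
\[
u_i+p_j<v_{ij},\qquad p_j<m_{ij},\qquad u_i+r_{ij}<v_{ij}.
\]
\end{definition}

These are the matchings called feasible and stable in \cite{AMPP}.

\begin{definition}[Optimality]
A stable matching with utilities $u$ is \emph{bidder-optimal} if $u\ge u'$ for
the utilities $u'$ of every stable matching. It is \emph{undominated} if no
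stable matching has utilities $u'\ge u$ with $u'\ne u$.
\end{definition}

If a bidder-optimal stable matching exists, every undominated one is
bidder-optimal.

\begin{example}[cf.\ \cite{BBF}]
Two bidders have values $1$ and $100$ for a single slot. Both have maximum
price $1$, and the reserve prices are zero. Selling to the second bidder at
price $1$ is bidder-optimal. If the tie is broken by lowering her maximum price
slightly, the first bidder wins, and in the limit both utilities are zero.
\end{example}

\paragraph{Ties.}
The \emph{thresholds} of bidder $i$ are $0$ and the numbers $v_{ij}-r_{ij}$ and
$v_{ij}-m_{ij}$ for her pairs $(i,j)$. The last two \emph{belong} to the pair
$(i,j)$.

\begin{definition}[Tied price]
\label{definition:tied}
A price $q\in\{r_{ij},m_{ij}\}$ of a pair $(i,j)$ is \emph{tied} if there is a
walk $i=i_0,j_1,i_1,\dots,j_\ell,i_\ell$ along pairs, with $\ell\ge0$ and
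distinct slots, such that
\begin{equation}
\label{equation:walk}
v_{ij}-q+\sum_{x=1}^{\ell}\bigl(v_{i_xj_x}-v_{i_{x-1}j_x}\bigr)
\end{equation}
is $0$ or is a threshold of $i_\ell$ that belongs to a pair other than $(i,j)$.
\end{definition}

In the terminology of \cite{AMPP}, a tied price gives two alternating walks
from $i$ with equal weights and distinct final edges, and so does an equality
$r_{ij}=m_{ij}$. Hence an auction in general position has no tied price, and
all its pairs have $m_{ij}>0$.

\begin{definition}[Critical slot]
A slot $j$ is \emph{critical} if it has pairs $(i,j)$ and $(i',j)$ such that
$r_{ij}$ is tied and $r_{i'j}<\min(r_{ij},m_{i'j})$. We write $d$ for the
number of critical slots.
\end{definition}

We have $d=0$ in each of the following cases.
\begin{itemize}
\itemsep-2pt
\item The auction is in general position.
\item The reserve prices depend only on the slot. Values and maximum prices are
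arbitrary.
\item Every pair has $r_{ij}=m_{ij}$. This is the marriage model with ties on
both sides, as in \cite{EE17}.
\end{itemize}

\subsection{Our Results}

Let $s=\min(n,k)$. Running times count additions, subtractions and comparisons
at unit cost.

\begin{theorem}[Main theorem]
\label{theorem:main}
Every auction has an undominated stable matching, and one can be found in time
$O(nk+4^d s^2k^2)$. In particular, a bidder-optimal stable matching is found
whenever one exists, and for $d=0$ the time is $O(nk+s^2k^2)\subseteq
O(nk+k^4)$. Within the same time, any given stable matching can be replaced by
an undominated one that is at least as good for every bidder.
\end{theorem}

The algorithm does not need to know $d$ or to test for ties. For $d=0$ its
running time is never worse than $O(nk^3)$. Existence also needs less than
general position.

\begin{theorem}[Existence]
\label{theorem:existence}
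Suppose that every maximum price with $m_{ij}<v_{ij}$ is positive and not tied,
and that no reserve price exceeding the lowest reserve price of its slot is
tied. Then $d=0$ and a bidder-optimal stable matching exists.
\end{theorem}

This hypothesis allows profit maximizing bidders ($m_{ij}=v_{ij}$) and common
reserve prices, both of which violate general position. The next theorem shows
that the exponential factor in Theorem~\ref{theorem:main} is necessary.

\begin{theorem}[Reserve prices]
\label{theorem:hard}
Consider auctions in which every pair has $m_{ij}=v_{ij}\in\{1,2\}$ and each
bidder has a single reserve price $r_i\in\{0,1\}$.
\begin{itemize}
\itemsep-2pt
\item[(a)] Finding an undominated stable matching is NP-hard. It cannot be done
in time $2^{o(k)}n^{O(1)}$ unless the Exponential Time Hypothesis (ETH) fails.
\item[(b)] No polynomial-time algorithm returns a bidder-optimal stable
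matching whenever one exists, unless $\mathrm{NP}=\mathrm{RP}$. No algorithm
does so in time $2^{o(k)}n^{O(1)}$, unless randomized ETH fails.
\end{itemize}
\end{theorem}

As $d\le k$, the factor $4^d$ cannot be replaced by $2^{o(d)}$ under these
hypotheses. Finally, even when the optimum is easy to find, it is hard to tell
whether there is one.

\begin{theorem}[Recognition]
\label{theorem:conp}
Deciding whether an auction with zero reserve prices has a bidder-optimal
stable matching is coNP-complete.
\end{theorem}

\section{An Algorithm to Compute an Undominated Matching}
\label{section:algorithm}

We describe algorithm \Improve. It maintains a utility vector $u\ge0$ and
derives prices from it. A pair $(i,j)$ is \emph{active} at $u$ if
$u_i<v_{ij}-r_{ij}$, and \emph{marginal} if $u_i=v_{ij}-r_{ij}$. Its \emph{bid}
is $b_{ij}(u)=\min(m_{ij},v_{ij}-u_i)$. Let
\[
\pi_j(u)=\max\bigl(\{0\}\cup\{b_{ij}(u) : (i,j)\text{ is active at }u\}\bigr).
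\]
A pair blocks exactly when it is active and $p_j<b_{ij}(u)$. So $u$ and
$p\ge0$ have no blocking pair if and only if $p\ge\pi(u)$.

\begin{definition}[Offer graph]
The edges of the \emph{offer graph} $G(u)$ are the active or marginal pairs
with $b_{ij}(u)\ge\pi_j(u)$. An edge $(i,j)$ is of one of three kinds:
\begin{itemize}
\itemsep-2pt
\item \emph{tight}, if it is active and $\pi_j(u)=v_{ij}-u_i$; then
$r_{ij}<\pi_j(u)\le m_{ij}$;
\item \emph{capped}, if it is active and $\pi_j(u)=m_{ij}<v_{ij}-u_i$;
\item \emph{marginal}, if the pair is marginal; then $\pi_j(u)\le r_{ij}$.
\end{itemize}
A \emph{state} $(u,\mu)$ has an assignment $\mu\subseteq G(u)$ that matches
every bidder with $u_i>0$. If $\mu$ also matches every slot with $\pi_j(u)>0$,
then $\mu$ \emph{supports} $u$, and $u$ is \emph{attainable}.
\end{definition}

We will often use the following fact, which is immediate from the definitions.
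\begin{itemize}
\item[(M)] If $u\le u'$, then $\pi(u')\le\pi(u)$, and every edge $(i,j)$ of
$G(u)$ with $u_i=u'_i$ is an edge of $G(u')$ of the same kind.
\end{itemize}

\begin{lemma}
\label{lemma:attainable}
If $(u,p,\mu)$ is a stable matching, then $\mu$ supports $u$. Conversely, let
$\mu$ support $u$. Charging $p_j=b_{ij}(u)$ for each $(i,j)\in\mu$ gives a
stable matching with utilities $\hat u\ge u$, and $\hat u=u$ if $\mu$ has no
capped edge.
\end{lemma}

\begin{proof}
In a stable matching, each $(i,j)\in\mu$ is active or marginal and has
$b_{ij}(u)=p_j\ge\pi_j(u)$. Unmatched bidders have $u_i=0$ and unmatched slots
have $\pi_j(u)\le p_j=0$. For the converse, each bid on an edge lies in
$[r_{ij},m_{ij}]$ and is at most $v_{ij}-u_i$, with equality unless the edge is
capped. Finally $p\ge\pi(u)\ge\pi(\hat u)$, so no pair blocks.
\end{proof}

It therefore suffices to find a maximal attainable vector. There are two ways
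to raise $u$. A bidder matched by a capped edge can simply pay her maximum
price. The other way is to lower several prices together.

\begin{definition}[Free set]
In a state $(u,\mu)$, a nonempty set $X$ of bidders is \emph{free} if each of
them is matched by a tight edge, and every active edge at a slot of $\mu(X)$ is
tight and has its bidder in $X$. A state is \emph{settled} if $\mu$ has no
capped edge and no free set.
\end{definition}

\paragraph{Settling a State.}
The subroutine \Settle leaves $\mu$ unchanged and has two steps.
\begin{enumerate}
\item For each capped edge $(i,j)\in\mu$, set $u_i\leftarrow v_{ij}-m_{ij}$.
\item Compute the greatest solution $\delta$ of the system below and set
$u\leftarrow u+\delta$. Repeat until $\delta=0$.
\end{enumerate}
A bidder who is not matched by a tight edge has $\delta_i=0$. For a tight edge
$(i,j)\in\mu$, let $t_i$ be the least threshold of $i$ that exceeds $u_i$. We
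require
\begin{align}
\delta_i&\le t_i-u_i, \label{equation:c1}\\
\delta_i&\le \pi_j(u)-m_{i'j}
 &&\text{for active pairs $(i',j)$ with $v_{i'j}-u_{i'}>m_{i'j}$},
 \label{equation:c2}\\
\delta_i&\le \delta_{i'}+\pi_j(u)-(v_{i'j}-u_{i'})
 &&\text{for the other active pairs $(i',j)$}. \label{equation:c3}
\end{align}
These are difference constraints with nonnegative constants. The greatest
solution is therefore a vector of shortest path distances. It is nonnegative,
and Dijkstra's algorithm finds it.

\paragraph{Phase 1: Reaching an Attainable Vector.}
Start from the settled state $u=0$, $\mu=\emptyset$. While there is an
unmatched slot $j_0$ with $\pi_{j_0}(u)>0$, do the following.

Search from $j_0$, passing from a slot to the bidders of its active edges and
from a bidder to her slot in $\mu$. Stop at the first active edge that is
capped or whose bidder is not matched by a tight edge. There is such an edge,
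as otherwise the bidders reached would form a free set. We obtain a simple path
$j_0,i_1,j_1,\dots,i_\ell,j_\ell$ of tight edges with $(i_x,j_x)\in\mu$,
followed by the stopping edge $(i,j_\ell)$.

If $i$ is not on the path, move each $i_x$ to $j_{x-1}$ and move $i$ to
$j_\ell$. If $i=i_y$, then the stopping edge is capped; move $i_x$ to $j_{x-1}$
for $x>y$ and move $i$ to $j_\ell$. No bidder becomes unmatched, so we again
have a state. Call \Settle.

\paragraph{Phase 2: Removing Domination.}
Now $\mu$ supports $u$ and the state is settled. Repeat the following steps.
\begin{enumerate}
\item If some assignment that supports $u$ has a capped edge, make it the new
$\mu$ and call \Settle.
\item Otherwise run $\text{\Search}(\mu,\emptyset,\emptyset)$. If it returns an
assignment, make it the new $\mu$ and call \Settle. If it fails, output the
stable matching given by Lemma~\ref{lemma:attainable} and stop.
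\end{enumerate}
The procedure $\text{\Search}(\nu,Q,R)$ looks for a supporting assignment with
a free set. Here $Q$ and $R$ are sets of slots, and $\nu$ supports $u$ and has
no marginal edge at a slot of $Q$.
\begin{enumerate}
\item[(a)] If $\nu$ has a free set, return $\nu$.
\item[(b)] Find a slot $j\notin R$ that $\nu$ matches by a marginal edge,
together with an assignment $\nu'$ that supports $u$, has no marginal edge at a
slot of $Q$, and matches $j$ by a tight edge. If there are no such $j$ and
$\nu'$, fail.
\item[(c)] Run $\text{\Search}(\nu',Q\cup\{j\},R)$ and return its result if it
succeeds. Otherwise return the result of $\text{\Search}(\nu,Q,R\cup\{j\})$.
\end{enumerate}
To improve a given stable matching, we call \Settle on it and go directly to
Phase~2.

\section{Analysis}
\label{section:analysis}

We measure progress by the number of thresholds reached and passed. With $T_i$
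the set of thresholds of bidder $i$, let
\[
\Phi(u)=\sum_{i\in I}\Bigl(|\{t\in T_i: t\le u_i\}|+|\{t\in T_i: t<u_i\}|\Bigr).
\]
Utilities never decrease, and bidders with positive utility are matched. So at
most $s$ bidders ever change their utility, and the total increase of $\Phi$ is
at most $K=s(4k+2)$. If $u\le u'$ and $\Phi(u)=\Phi(u')$, then $u_i$ and $u'_i$
compare in the same way with every threshold of $i$. The next two lemmas are
proved in Appendix~\ref{appendix:implementation}.

\begin{lemma}
\label{lemma:settle}
In any state, the system (\ref{equation:c1})--(\ref{equation:c3}) has greatest
solution $\delta\ne0$ if and only if there is a free set. \Settle turns a state
into a settled state, and it changes $u$ unless the state was already settled.
If it increases $\Phi$ by $\Delta$, it executes Step~2 at most $\Delta+2$
times.
\end{lemma}

By (M), an assignment that supports $u$ before \Settle also supports it
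afterwards.

\begin{lemma}
\label{lemma:implementation}
After $O(nk)$ preprocessing, each of the following takes time $O(sk)$: one
execution of either step of \Settle, one search of Phase~1, the test in Step~1
of Phase~2, and Steps~(a) and~(b) of \Search.
\end{lemma}

\paragraph{Running Time.}
Critical slots enter the analysis through the following lemma.

\begin{lemma}
\label{lemma:critical}
Let $(u,\mu)$ be settled, and let $(w,j)\notin\mu$ be a marginal edge of
$G(u)$. If slot $j$ also has a tight edge, then $j$ is critical.
\end{lemma}

\begin{proof}
A tight edge $(i',j)$ has $r_{i'j}<\pi_j(u)\le\min(m_{i'j},r_{wj})$, so it
suffices to show that $r_{wj}$ is tied. Suppose it is not. Let $X$ consist of
$w$ and all bidders connected to $w$ by tight edges. We have
$u_w=v_{wj}-r_{wj}$, and tight edges $(i,h)$ and $(i',h)$ at a common slot give
$u_{i'}-u_i=v_{i'h}-v_{ih}$. Hence for $i\in X$, the sum (\ref{equation:walk})
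along a simple tight path from $w$ to $i$ equals $u_i$. As $r_{wj}$ is not
tied, $u_i>0$ and no bidder of $X$ has a marginal pair other than $(w,j)$. So
every bidder of $X$ is matched by a tight edge.

Suppose a slot $h\in\mu(X)$ had a capped edge $(i',h)$. Follow a simple tight
path from $w$ to $h$ and then step to $i'$. The sum (\ref{equation:walk}) is
$v_{i'h}-\pi_h(u)=v_{i'h}-m_{i'h}$, a threshold belonging to an active pair and
so not to $(w,j)$. This is again impossible. Thus $X$ is free, which
contradicts the state being settled.
\end{proof}

\begin{lemma}
\label{lemma:search}
Suppose that no assignment supporting $u$ has a capped edge. Then
$\text{\Search}(\mu,\emptyset,\emptyset)$ makes $O(2^d)$ recursive calls, and
it succeeds if some assignment supporting $u$ has a free set.
\end{lemma}

\begin{proof}
The assignment $\nu'$ in Step~(b) omits a marginal edge at $j$ and has a tight
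edge at $j$. If $j$ is not critical, then $\nu'$ has a free set by
Lemma~\ref{lemma:critical}, and the first recursive call returns at once. So in
every call that gets past Step~(a), the set $Q\cup R$ contains only critical
slots. Each level of recursion adds a new slot to $Q\cup R$, so the depth is at
most $d+1$.

Let $\nu^*$ support $u$ and have a free set $X$, and let $Y=\nu^*(X)$. We show,
by induction from the leaves of the recursion, that every call with
$Q\subseteq Y$ and $R\cap Y=\emptyset$ succeeds. The slots of $Y$ have
$\pi_j(u)>0$, so $\nu$ matches them. If it does so by active edges only, these
edges are tight and their bidders lie in $X$. As $|X|=|Y|$, the set $X$ is then
free for $\nu$. Otherwise $\nu$ matches some slot of $Y$ by a marginal edge.
This slot and $\nu^*$ are a valid choice in Step~(b), so that step does not
fail. If the slot actually chosen lies in $Y$, the induction hypothesis applies
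to the first recursive call. If not, it applies to the second.
\end{proof}

\begin{lemma}
\label{lemma:iterations}
Phase~1 has at most $2K+s$ iterations, and Phase~2 has at most $2^d(K+1)$.
\end{lemma}

The proof is in Appendix~\ref{appendix:iterations}.

\subsection{Bidder Optimality}

It remains to see that the algorithm does not stop too early. This is the
content of our key lemma, proved in Appendix~\ref{appendix:local}. It holds for
all auctions.

\begin{lemma}[Local improvement]
\label{lemma:local}
Let $u$ and $u'$ be attainable, with $u\le u'$ and $u\ne u'$. Then some
assignment that supports $u$ has a capped edge or a free set.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The algorithm stops by Lemma~\ref{lemma:iterations}. At that point $\mu$
supports $u$, and by Lemma~\ref{lemma:search} no supporting assignment has a
capped edge or a free set. By Lemma~\ref{lemma:local}, $u$ is a maximal
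attainable vector. By Lemma~\ref{lemma:attainable}, the output is an
undominated stable matching with utilities $u$. Since utilities never decrease,
it is at least as good as any stable matching we started from.

There are $O(2^dK)$ iterations, and each uses $O(2^d)$ calls of \Search and one
call of \Settle. By Lemma~\ref{lemma:settle}, Step~2 of \Settle is executed
$O(2^dK)$ times in all. By Lemma~\ref{lemma:implementation}, the total time is
$O(nk+4^dK\cdot sk)=O(nk+4^ds^2k^2)$.
\end{proof}

For Theorem~\ref{theorem:existence} we need a form of the lattice property,
which \cite{AMPP} states for auctions in general position. We prove it in
Appendix~\ref{appendix:join}.

\begin{lemma}
\label{lemma:join}
Under the hypothesis of Theorem~\ref{theorem:existence}, the coordinatewise
maximum of the utility vectors of two stable matchings is attainable.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theorem:existence}]
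A critical slot has a tied reserve price that exceeds its lowest one, so $d=0$.
Let $u$ be the utilities of an undominated stable matching and $u'$ those of
any stable matching. By Lemmas~\ref{lemma:join} and~\ref{lemma:attainable},
some stable matching has utilities at least $\max(u,u')$. Hence $u\ge u'$.
\end{proof}

\section{Lower Bounds}
\label{section:hardness}

In this section we prove Theorem~\ref{theorem:hard}. The proof of
Theorem~\ref{theorem:conp} is in Appendix~\ref{appendix:conp}. The idea is that
a free set can be forced to form a cycle in a graph, while bidders with higher
reserve prices limit which edges the cycle may use. Call a set of edges in an
edge-colored graph \emph{rainbow} if its colors are distinct. The first lemma
adapts the classical reduction for paths avoiding forbidden pairs \cite{GMO}.

\begin{lemma}
\label{lemma:rainbow}
From a 3-CNF formula with $N\ge2$ variables and $M$ clauses, one can construct
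in polynomial time an edge-colored graph $H$ with $O(N+M)$ edges and the
following properties.
\begin{itemize}
\itemsep-2pt
\item[(i)] The rainbow cycles of $H$ correspond bijectively to the satisfying
assignments.
\item[(ii)] A nonempty rainbow subgraph in which every component contains a
cycle is a single cycle.
\end{itemize}
\end{lemma}

\begin{proof}
The \emph{options} of a variable are its two truth values. The options of a
clause are the at most seven assignments to its variables that satisfy it. A
clause option and a variable option \emph{conflict} if they disagree. Arrange
$N+M$ \emph{hubs} in a ring, and allot each pair of consecutive hubs to one
variable or clause. Between them place a \emph{bundle} of internally disjoint
paths, one for each option. The path of an option has a first edge, one middle
edge for each conflict of the option, and a last edge. The first edges of a
bundle share a color, the last edges of a bundle share a color, and the two
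middle edges of a conflict share a color. All these colors are different.

A cycle either consists of two paths of one bundle, and then repeats a color,
or goes around the ring along one path of each bundle. In the second case it is
rainbow exactly when the chosen options have no conflict. This gives (i).
Every rainbow cycle visits all hubs, so a subgraph as in (ii) is connected. If
it had an edge outside its cycle, it would have such an edge at a hub. That
edge is a first or last edge, and its color already appears on the cycle.
\end{proof}

We turn $H$ into an auction whose slots are the edges of $H$. All pairs have
$m_{ij}=v_{ij}$.
\begin{itemize}
\itemsep-2pt
\item Each vertex is a bidder with reserve price $0$. She is interested in her
incident edges, with value $1$.
\item A color class of $q$ edges has $q-1$ \emph{keepers} and one
\emph{filler}. They have reserve price $1$ and are interested in the edges of
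the class. Keepers have value $2$ and the filler has value $1$.
\end{itemize}

\begin{lemma}
\label{lemma:reduction}
In every stable matching, keepers have utility $1$, fillers have utility $0$,
and the set of vertices with positive utility is empty or is the vertex set of
a rainbow cycle. Conversely, for each rainbow cycle, some stable matching gives
its vertices utility $1$.
\end{lemma}

\begin{proof}
By the reserve prices, fillers have utility $0$ and keepers have utility at
most $1$. If a keeper had less, all $q$ slots of her class would need prices
above $1$, or she would block. But only the $q-1$ keepers of the class can pay
such prices. So all keepers have utility $1$ and are matched, and vertices hold
at most one edge of each color.

Let $X$ be the set of vertices with positive utility and $Y$ the set of edges
they hold. An edge of $Y$ has price below $1$, so both of its endpoints lie in
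$X$, or one of them would block. Thus $(X,Y)$ is a rainbow subgraph in which
every component has as many edges as vertices. By
Lemma~\ref{lemma:rainbow}(ii), it is empty or a cycle.

Conversely, give each vertex of a rainbow cycle the next edge of the cycle at
price $0$. Each class has $q$ or $q-1$ slots left. Sell them at price $1$ to
its keepers and, if one remains, to its filler. Keepers, fillers and vertices
on the cycle have no active pair. The other vertices are interested only in
slots priced at their maximum. So the matching is stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:hard}]
By Lemmas~\ref{lemma:rainbow} and~\ref{lemma:reduction}, an undominated stable
matching gives some vertex positive utility if and only if the formula is
satisfiable. This proves NP-hardness. The sparsification lemma \cite{IPZ}
writes a 3-CNF formula, for any $\varepsilon>0$, as a disjunction of at most
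$2^{\varepsilon N}$ 3-CNF formulas on the same variables with
$O_\varepsilon(N)$ clauses each, in time $2^{\varepsilon N}N^{O(1)}$. As
$n,k=O(N+M)$, part (a) follows.

If the formula has at most one satisfying assignment, then $H$ has at most one
rainbow cycle, and Lemma~\ref{lemma:reduction} shows that all undominated
stable matchings have the same utilities. By the last sentence of
Theorem~\ref{theorem:main}, they are bidder-optimal. An algorithm as in (b)
therefore decides satisfiability of 3-CNF formulas promised to have at most one
solution. Doing this in polynomial time implies $\mathrm{NP}=\mathrm{RP}$
\cite{VV}. Doing it in time $2^{\varepsilon N}$ for every $\varepsilon>0$
refutes randomized ETH \cite{CIKP}. Sparsification preserves the promise, so
part (b) follows.
\end{proof}

\section{Conclusions}
\label{section:conclusions}

General position is not needed to find a bidder-optimal stable matching. Among
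the ties it excludes, only those involving bidder-specific reserve prices are
an obstacle, and their cost is single exponential.

\medskip
Our results concern computation and not incentives. It is known that
truthfulness conflicts with stability under tied budgets \cite{BBF}. For
instance, let two bidders have value $10$ and maximum price $5$ for one slot.
Whichever of them loses can report a maximum price of $6$, and the
bidder-optimal matching then sells her the slot at price $5$.

\medskip
We do not claim that the quartic term is optimal. For $n=k$ and $d=0$ our
running time equals that of \cite{AMPP}, and we do not know whether an
undominated stable matching can be found under arbitrary ties in the cubic time
of the Hungarian method. We also leave open the best base of the exponential in
$d$, and whether the polynomial-time statement of Theorem~\ref{theorem:hard}(b)
holds assuming only $\mathrm{P}\ne\mathrm{NP}$.

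\appendix

\section{Analysis of \Improve}

\subsection{Proofs of Lemmas \ref{lemma:settle} and \ref{lemma:implementation}}
\label{appendix:implementation}

\begin{proof}[Proof of Lemma~\ref{lemma:settle}]
The constant in (\ref{equation:c1}) is positive. The constant in
(\ref{equation:c2}) is zero exactly for capped edges, and the constant in
(\ref{equation:c3}) is zero exactly for tight edges. So if $X$ is free, a small
positive multiple of its indicator vector is a solution. Conversely, if
$\delta\ne0$, the constraints with constant zero show that $\{i:\delta_i>0\}$
is free.

Step~1 raises a bidder to $v_{ij}-m_{ij}\le v_{ij}-r_{ij}$ and leaves her bid
on $(i,j)$ unchanged. By (M) we still have a state, and now $\mu$ has no capped
edge.

Consider Step~2 and a tight edge $(i,j)\in\mu$. By (\ref{equation:c1}),
$u_i+\delta_i\le v_{ij}-r_{ij}$, so the pair stays active or becomes marginal.
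Its new bid is $v_{ij}-u_i-\delta_i=\pi_j(u)-\delta_i\ge0$. Every pair $(i',j)$
that is active at $u+\delta$ was active at $u$, and by (\ref{equation:c2}) or
(\ref{equation:c3}) its new bid is at most $\pi_j(u)-\delta_i$. So $(i,j)$
remains an edge and is not capped. The marginal edges of $\mu$ remain marginal
by (M). Thus we again have a state without capped edges in $\mu$, and when
$\delta=0$ it is settled. If the initial state was not settled, then Step~1 or
the first execution of Step~2 changes $u$.

Finally, suppose that an execution of Step~2 leaves $\Phi$ unchanged. Then the
active pairs, the tight edges of $\mu$, the numbers $t_i$, and the division of
pairs between (\ref{equation:c2}) and (\ref{equation:c3}) are all unchanged.
Moreover $\pi_j(u+\delta)=\pi_j(u)-\delta_i$ for each tight $(i,j)\in\mu$. So if
$\delta'$ solves the new system, then $\delta+\delta'$ solves the old one. As
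$\delta$ was greatest, the next execution finds $\delta'=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:implementation}]
An unmatched bidder has utility $0$ and bids $m_{ij}$. Divide the pairs at each
slot into three classes: those with $m_{ij}<v_{ij}$, those with
$r_{ij}<m_{ij}=v_{ij}$, and those with $r_{ij}=v_{ij}$. An edge at an unmatched
bidder is capped, tight or marginal, respectively. By linear-time selection, we
store for each slot and class $s+1$ pairs with the largest maximum prices, or
all pairs if there are fewer. This takes time $O(nk)$.

At most $s$ bidders are matched. So for any assignment we can find, in time
$O(sk)$, a highest-bidding unmatched bidder for each slot and class that has
one. Call these at most $3k$ pairs \emph{representatives}. The representatives
and the at most $sk$ pairs of matched bidders determine $\pi(u)$ and all
non-redundant constraints of \Settle. They also contain, for each slot and kind
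of edge, an edge to an unmatched bidder if one exists. Dijkstra's algorithm on
the matched bidders takes time $O(sk)$. This accounts for \Settle, for Phase~1,
and, by Lemma~\ref{lemma:settle}, for Step~(a).

The other two tasks ask which edges lie in a supporting assignment contained in
a graph $G'$, given one such assignment $\nu$. Here $G'$ is $G(u)$ without the
marginal edges at the slots of $Q$. Direct the edges of $\nu$ from bidder to
slot, and the other edges of $G'$ from slot to bidder. Add a root with arcs to
the unmatched slots and to the matched bidders with $u_i=0$. Add arcs to the
root from the unmatched bidders and from the matched slots with $\pi_j(u)=0$.

Exchanging along a simple directed cycle turns $\nu$ into another supporting
assignment. Conversely, the symmetric difference of $\nu$ and another
supporting assignment in $G'$ consists of directed cycles and of directed paths
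that close up through the root. So an edge outside $\nu$ lies in a supporting
assignment in $G'$ if and only if it lies on a directed cycle. A simple cycle
contains at most one unmatched bidder, and her edge can be replaced by the
representative of the same kind at the same slot. It therefore suffices to
compute strongly connected components, and one cycle, in a digraph with $O(sk)$
arcs.
\end{proof}

\subsection{Proof of Lemma \ref{lemma:iterations}}
\label{appendix:iterations}

\emph{Phase 1.} There are three kinds of iteration. If the stopping edge is
capped, it enters $\mu$ and \Settle increases $\Phi$. This happens at most $K$
times. Otherwise, if bidder $i$ was unmatched, $\mu$ grows. This happens at
most $s$ times. In the remaining case $i$ was matched by a marginal edge, which
leaves $\mu$. Only active edges enter $\mu$ in Phase~1, and an edge of $\mu$
becomes marginal only when its bidder reaches a threshold. So this case also
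happens at most $K$ times.

\medskip\noindent
\emph{Phase 2.} Each iteration starts from a settled state in which $\mu$
supports $u$, and each iteration but the last increases $u$. To such a state we
associate the set of critical slots that $\mu$ matches by marginal edges. We
show that two such states with the same value of $\Phi$ have different sets.
Since $\Phi$ takes at most $K+1$ values, this proves the bound.

Let $(u,\mu)$ be the earlier state and $(u',\mu')$ the later one. Let
$X=\{i:u'_i>u_i\}$, which is nonempty. As $\Phi(u)=\Phi(u')$, no bidder of $X$
is at a threshold in either state. So $\mu'$ matches every bidder of $X$ by a
tight edge. Let $Y=\mu'(X)$, and consider $(i,j)\in\mu'$ with $i\in X$. This
pair is active at $u$ too, and $v_{ij}-u_i\le m_{ij}$ because the same holds
for $u'_i$. Hence
\[
\pi_j(u)\ge v_{ij}-u_i>v_{ij}-u'_i=\pi_j(u')>0 .
\]
Every active edge $(i',j)$ of $G(u)$ is still an active pair at $u'$, so its
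bid has dropped and $i'\in X$. The edge is tight, since the bid of a capped
edge cannot drop unless its bidder passes the threshold $v_{i'j}-m_{i'j}$.

The assignment $\mu$ matches all slots of $Y$. If it did so by active edges
only, it would match $X$ onto $Y$ by tight edges, and $X$ would be free in
$(u,\mu)$. So $\mu$ has a marginal edge $(w,j)$ with $j\in Y$. Bidder $w$ is at
a threshold, so $u'_w=u_w$, and by (M) the edge $(w,j)$ is marginal in $G(u')$.
It is not in $\mu'$, which matches $j$ by a tight edge. By
Lemma~\ref{lemma:critical}, $j$ is critical. It belongs to the set of the
earlier state and not to that of the later one. \qed

\subsection{Proof of Lemma \ref{lemma:local}}
\label{appendix:local}

Suppose that no assignment supporting $u$ has a capped edge or a free set. Let
$\mu'$ support $u'$, and put
\[
I^+=\{i: u'_i>u_i\},\qquad J^-=\{j:\pi_j(u')<\pi_j(u)\}.
\]
Throughout, edges and their kinds refer to $G(u)$. We start with two
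observations.
\begin{itemize}
\item[(F1)] Every slot $j\in J^-$ has an active edge, and the bidders of all
its active edges lie in $I^+$. Indeed $\pi_j(u)>0$, and an active edge at a
bidder outside $I^+$ would keep $\pi_j$ from dropping.
\item[(F2)] If $(i,j)\in\mu'$ and $j\notin J^-$, then $(i,j)$ is an edge, and
it is capped if $i\in I^+$. Indeed $u_i\le u'_i\le v_{ij}-r_{ij}$ and
$b_{ij}(u)\ge b_{ij}(u')\ge\pi_j(u')=\pi_j(u)$. If $i\in I^+$, the pair is
active and $\pi_j(u)\le v_{ij}-u'_i<v_{ij}-u_i$.
\end{itemize}

Let $\nu$ support $u$. Call a slot $j\in J^-$ \emph{good} if $\nu$ matches it
by an active edge. Call a slot $j\notin J^-$ good if it has the same partner in
$\nu$ and $\mu'$, or is unmatched in both. Choose $\nu$ with as many good slots
as possible. Let $Z$ consist of $J^-$ and all slots that are not good.

The assignments $\nu$ and $\mu'$ agree on the slots outside $Z$. Every bidder
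of $I^+$ has positive utility in $u'$ and so is matched in $\mu'$. By (F2), and
since $\nu$ has no capped edge, her slot in $\mu'$ lies in $Z$. Thus
$I^+\subseteq\mu'(Z)$, and in particular $Z$ is nonempty.

Let $W$ be the set of good slots in $J^-$ that have no capped edge. By (F1),
$\nu$ matches each of them to a bidder of $I^+$ by a tight edge. We now let
each slot $j\in Z$ point to a bidder $f(j)$ along an edge.
\begin{itemize}
\item If $j\in Z\setminus J^-$, let $f(j)=\mu'(j)$. If $j$ is unmatched in
$\mu'$, leave $f(j)$ undefined. In that case $\pi_j(u)=\pi_j(u')=0$.
\item If $j\in J^-\setminus W$, let $f(j)$ be the bidder of an active edge at
$j$, choosing a capped edge if there is one.
\item If $j\in W$, consider paths that start at $j$ and go from a slot along a
tight edge to a bidder, and from a bidder to her slot in $\nu$. Some such path
reaches a bidder outside $\nu(W)$. Otherwise the bidders reachable from $j$
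would form a free set. Let $f(j)$ be the first bidder on a shortest such path.
\end{itemize}
Put $g(j)=\nu(f(j))$ when $f(j)$ is defined and is matched in $\nu$. By (F1),
every $f(j)$ lies in $\mu'(Z)$. As $\nu$ and $\mu'$ agree outside $Z$, it
follows that $g(j)\in Z$. By the choice of shortest paths, $g$ has no cycle
contained in $W$.

\begin{claim}
Either $g$ has a cycle, or there is a path $j_0,g(j_0),g(g(j_0)),\dots$ that
ends at a slot where $g$ is undefined, such that $j_0\in Z\setminus W$ and the
partner of $j_0$ in $\nu$, if any, has utility $0$ in $u$.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that some $j_0\in Z$ is unmatched in $\nu$, or is matched in $\nu$ to a
bidder $i$ who is unmatched in $\mu'$. Such a bidder has $u_i=u'_i=0$ and is
not in $I^+$. So in either case $j_0\notin W$. Iterating $g$ from $j_0$ gives a
cycle or the required path.

Otherwise $|\nu(Z)|=|Z|$ and every bidder of $\nu(Z)$ is matched in $\mu'$. As
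the two assignments agree outside $Z$, we get $\nu(Z)\subseteq\mu'(Z)$. By
counting, $\mu'$ matches all of $Z$ and $\mu'(Z)=\nu(Z)$. So $g$ is defined on
all of $Z$, and it has a cycle.
\end{proof}

Let $C$ be this cycle or path. Reassign each slot $j\in C$ to $f(j)$, leaving
it unmatched if $f(j)$ is undefined. The bidders $f(j)$ are distinct, and each
of them was unmatched or held a slot of $C$. The only bidder who can lose her
slot without getting another is the partner of $j_0$, whose utility is $0$. A
slot left unmatched has $\pi_j(u)=0$. So the new assignment supports $u$.

All slots of $C$ are now good, and the other slots keep their partners. Some
slot of $C$ lies outside $W$. If it was not good before, the number of good
slots has increased. If it was good, it is now matched by a capped edge. Both
cases are contradictions. \qed

\subsection{Proof of Lemma \ref{lemma:join}}
\label{appendix:join}

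Let $(u,p,\mu)$ and $(u',p',\mu')$ be stable matchings. The \emph{gain} of
bidder $i$ is $u'_i-u_i$, and the gain of slot $j$ is $p_j-p'_j$. Call a vertex
positive, zero or negative according to its gain. Direct the pairs of
$\mu'\setminus\mu$ from bidder to slot and the pairs of $\mu\setminus\mu'$ from
slot to bidder. They form disjoint directed paths and cycles. A path ends at a
bidder unmatched in $\mu'$ or at a slot unmatched in $\mu$, so its last vertex
is not positive.

An arc $i\to j$ does not block $(u,p,\mu)$, and an arc $j\to i$ does not block
$(u',p',\mu')$. This has the following consequences.
\begin{itemize}
\item[(G1)] On an arc $i\to j$ with $i$ positive, the pair is active at $u$, so
$p_j\ge\min(m_{ij},v_{ij}-u_i)\ge p'_j$. Hence $j$ is not negative. If $j$ is
zero, then $p'_j=m_{ij}$, and $m_{ij}<v_{ij}$ because $u'_i>0$.
\item[(G2)] On an arc $j\to i$ with $j$ positive, we have $p'_j<m_{ij}$, so
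$u'_i\ge\min(v_{ij}-r_{ij},v_{ij}-p'_j)\ge u_i$. Hence $i$ is not negative. If
$i$ is zero, then $p_j=r_{ij}$.
\item[(G3)] On an arc $i\to j$ with $i$ zero and $j$ negative, we have
$p_j<m_{ij}$ and $u_i+p_j<v_{ij}$. Hence $u'_i=u_i=v_{ij}-r_{ij}$.
\item[(G4)] On an arc $j\to i$ with $j$ zero and $i$ negative, we have
$u'_i+r_{ij}<v_{ij}$ and $u'_i+p'_j<v_{ij}$. Hence $p_j=p'_j=m_{ij}$ and
$u_i=v_{ij}-m_{ij}$.
\end{itemize}

We claim that a component containing a positive bidder is a cycle without
negative vertices. If not, walk forward from that bidder to the first negative
vertex or to the end of the path. By (G1) and (G2), the last positive vertex of
this walk is followed by a nonempty run of zero vertices. Let $e=(i_0,j)$ be
the pair whose arc enters the run.

In case (G1), let $q=m_{i_0j}$, which is below $v_{i_0j}$. In case (G2), let
$q=r_{i_0j}$. The walk then entered $j$ from a bidder $i'$ with
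$r_{i'j}\le p'_j<p_j=q$, so $q$ exceeds the lowest reserve price of $j$. In
both cases $u'_{i_0}=v_{i_0j}-q$, and by hypothesis $q$ is not tied.

Write the walk from $i_0$ on as $i_0,j_1,i_1,\dots$. Across a zero slot $j_x$
we have $u_{i_x}=u'_{i_{x-1}}+v_{i_xj_x}-v_{i_{x-1}j_x}$, and at a zero bidder
$u$ and $u'$ agree. So the sum (\ref{equation:walk}) up to a bidder $i_\ell$
equals $u'_{i_0}$ if $\ell=0$ and equals $u_{i_\ell}$ otherwise. The run can
end in four ways.
\begin{itemize}
\itemsep-2pt
\item It is followed by a negative slot. By (G3), the sum is a threshold of the
pair leaving the run.
\item It is followed by a negative bidder. By (G4), the same is true.
\item It ends at a bidder unmatched in $\mu'$. Then the sum is $0$.
\item It ends at a slot $h$ unmatched in $\mu$. Then $p'_h=0$, so the pair
$(i_\ell,h)\in\mu'$ has reserve price $0$, and the sum is its threshold
$v_{i_\ell h}-r_{i_\ell h}$. This pair is not $e$, since otherwise case (G1)
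would give $m_{i_0j}=0$.
\end{itemize}
In each case $q$ is tied. This contradiction proves the claim.

Let $\nu$ agree with $\mu'$ on the cycles that contain a positive bidder, and
with $\mu$ elsewhere. Let $w=\max(u,u')$. Every $(i,j)\in\nu$ is an edge of
$G(u)$ with $w_i=u_i$ or an edge of $G(u')$ with $w_i=u'_i$. By (M) it is an
edge of $G(w)$. The assignment $\nu$ matches the same vertices as $\mu$. These
include all positive bidders, all bidders with $u_i>0$, and all slots with
$\pi_j(w)>0$. So $\nu$ supports $w$. \qed

\section{Proof of Theorem \ref{theorem:conp}}
\label{appendix:conp}

\paragraph{Membership.}
With zero reserve prices, Theorem~\ref{theorem:main} gives an undominated
stable matching in polynomial time. (Its utilities are bounded by the values
and are integers if the input is.) There is no bidder-optimal stable matching
if and only if some stable matching gives some bidder more. Such a matching can
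be taken to have polynomial size. Indeed, fixing the assignment and, for each
pair, one reason why it does not block leaves a polytope, and we may take a
vertex that maximizes this bidder's utility.

\paragraph{Construction.}
Take a 3-CNF formula with three distinct variables in each clause. The set $P$
of \emph{core bidders} contains $x_{c,\lambda}$ for each clause $c$ and literal
$\lambda\in c$, and $w_\lambda$ for each literal $\lambda$. The set $S$ of
\emph{core slots} contains $a_c$ and $a'_c$ for each clause, $o_{c,\lambda}$
for each $\lambda\in c$, $e_\lambda$ for each literal, and $f_z$ for each
variable $z$. We add a \emph{home} slot $h_i$ for each $i\in P$ and one more
slot $g$. We also add a bidder $y_j$ for each $j\in S$ and two more bidders
$\sigma$ and $\tau$.

Each bidder is interested in the slots on her list below. Maximum prices are
shown in parentheses, and $z$ is the variable of $\lambda$.
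\[
\begin{array}{rl}
i=x_{c,\lambda}: & h_i\,(1),\ \ a_c\,(2),\ \ a'_c\,(2),\ \ e_\lambda\,(3),\ \
 o_{c,\lambda}\,(2),\ \ g\,(2)\\
i=w_\lambda: & h_i\,(1),\ \ e_\lambda\,(2),\ \ f_z\,(2),\ \ g\,(2)\\
y_j: & j\,(1),\ \ \text{all homes in any order }(2)\\
\tau: & g\,(1),\ \ \text{all homes in any order }(2)\\
\sigma: & g\,(1)
\end{array}
\]
The last slot on each list has value $4$, and each earlier slot is worth $4$
more than the next. All reserve prices are zero.

Call a pair $(i,j)$ \emph{violating} for an assignment if $i$ is unmatched or
lists $j$ before her slot, and $j$ is unmatched or is held by a bidder whose
maximum price for it is below $m_{ij}$. Prices are at most $3$, so a violating
pair is blocking. Conversely, if there is no violating pair, charging each
matched bidder her maximum price gives a stable matching.

\begin{claim}
\label{claim:sigma}
Some stable matching matches $\sigma$ if and only if the formula is
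satisfiable.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that $\sigma$ holds $g$. Every core bidder is then matched, or she
would form a violating pair with $g$. There is one more bidder than there are
slots, so $\tau$ or some $y_j$ is unmatched. Therefore every home is held by a
bidder with maximum price $2$ for it, and all core bidders hold core slots.
For each clause $c$, some $x_{c,\lambda}$ holds neither $a_c$ nor $a'_c$. Then
$e_\lambda$ is held by her or by another bidder with maximum price $3$, and so
$w_\lambda$ holds $f_z$. Make a literal $\lambda$ true whenever $w_\lambda$
holds $f_z$. This is consistent and satisfies every clause.

Conversely, given a satisfying assignment, choose a true literal $\lambda$ in
each clause $c$, and give $a_c$ and $a'_c$ to the other two bidders of the
clause. For each chosen literal $\lambda$, give $e_\lambda$ to one of the
bidders $x_{c,\lambda}$ for which it was chosen, give the others their slots
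$o_{c,\lambda}$, and give $f_z$ to $w_\lambda$. Every remaining $w_\lambda$
gets $e_\lambda$. Bidder $y_j$ gets $j$ if it is still available, and the other
$|P|$ bidders $y_j$ fill the homes. Finally $\sigma$ gets $g$ and $\tau$ is
unmatched. Every slot that a bidder prefers to her outcome is held by a bidder
whose maximum price for it is at least hers. So no pair is violating.
\end{proof}

Now consider the \emph{base} matching. Each $i\in P$ holds $h_i$ at price $0$,
each $y_j$ holds $j$ at price $0$, and $\tau$ holds $g$ at price $1$. It is
stable.

If the formula is unsatisfiable, then by Claim~\ref{claim:sigma} bidder
$\sigma$ is unmatched in every stable matching, so $g$ always costs at least
$1$. The base matching then gives every bidder her highest possible utility,
and it is bidder-optimal.

If the formula is satisfiable, some stable matching gives $\sigma$ positive
utility, so a bidder-optimal matching must give $g$ to $\sigma$. It must also
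give $g$ to $\tau$, whose base utility exceeds her value for every other slot.
So there is no bidder-optimal stable matching. \qed

\end{document}
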